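# Beyond the renormalized energy: a fourth order Γ-expansion for Ginzburg–Landau vector fields on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat and Jerrard determined the Ginzburg–Landau energy of tangent vector fields on a closed surface, in the sense of Γ-convergence, up to an error $o(1)$. We determine it up to $o(\varepsilon^2)$. The first new term has order $\varepsilon^2|\log\varepsilon|$, and it selects among the minimizers of the renormalized energy through the Gauss curvature at the vortices. The second has order $\varepsilon^2$. The expansion is uniform for colliding vortices whose distances are large compared with $\varepsilon$. It holds for every potential of Ignat and Jerrard that is $C^3$ near its well, and we show that it fails for some continuous ones.

## 1. Introduction

Tangent vector fields of small Ginzburg–Landau energy develop point vortices as the core size $\varepsilon$ tends to zero. Their energy is the sum of a logarithmic term, a renormalized interaction energy and a remainder. This paper identifies the remainder.

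### 1.1. The model

Let $(S,g)$ be a smooth closed connected oriented surface, with Gauss curvature $\kappa$ and Levi-Civita connection $D$. For a tangent vector field $u$ of class $H^1$, set
$$E_\varepsilon(u)=\int_S e_\varepsilon(u),\qquad e_\varepsilon(u)=\frac12|Du|^2+\frac1{4\varepsilon^2}F(|u|^2).$$
As in [IJ], the potential $F:[0,\infty)\to[0,\infty)$ is continuous and satisfies
$$F(1)=0,\qquad F(s^2)\ge c(1-s)^2\quad\text{for some }c>0.\tag{F1}$$
Except in Proposition 2.3, we also assume that for some $\mu>0$,
$$F(1-m)=m^2/\mu+O(m^3)\quad\text{as }m\downarrow0.\tag{F2}$$
If $F$ is $C^3$ near $1$, then (F1) implies (F2) with $\mu=2/F''(1)$. We write $V(m)=\frac14F(1-m)$. The letter $m$ always denotes one minus the squared modulus of the field or complex function under consideration.

### 1.2. Vortices

Let $i$ be the rotation by $\pi/2$ in $TS$. The current of $u$ is $j(u)=(Du,iu)$, its vorticity is $\omega(u)=dj(u)+\kappa\,\mathrm{vol}$, and its flux $\Phi(u)$ is the harmonic part of $j(u)$. We use $e_\varepsilon$ and $j$ for complex functions as well. The norm $W^{-1,1}$ is dual to $W^{1,\infty}$.

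A *configuration* $\mathbf c=(a,d,\Phi)$ consists of distinct points $a_1,\dots,a_n$, indices $d_k=\pm1$ with sum $\chi(S)$, and a harmonic form $\Phi$ in the affine lattice $\mathcal L(a;d)$ of [IJ, Theorem 2.1]. These are exactly the data for which there is a unit vector field $u^*$, unique up to a rotation, whose current $j^*$ satisfies
$$d^*j^*=0,\qquad \omega(u^*)=\omega^*:=2\pi\sum_k d_k\delta_{a_k},\qquad \Phi(u^*)=\Phi .$$
The renormalized energy and the core constant are
$$W(\mathbf c)=\lim_{r\to0}\Big[\frac12\int_{S\setminus\bigcup B_r(a_k)}|j^*|^2+n\pi\log r\Big],\qquad 
\iota_F=\lim_{R\to\infty}\Big[\min_{v=x/R\text{ on }\partial B_R}\int_{B_R}e_1(v)-\pi\log R\Big].$$

### 1.3. Aim

By [IJ, Theorem 2.5], the least energy of fields whose vorticity and flux converge to those of $\mathbf c$ is $W^0_\varepsilon(\mathbf c)+o(1)$, where
$$W_\varepsilon^0=n(\pi|\log\varepsilon|+\iota_F)+W .$$
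We prove matching lower and upper bounds for
$$W_\varepsilon=W^0_\varepsilon+\varepsilon^2|\log\varepsilon|\,W_1+\varepsilon^2W_2 ,$$
with $W_1,W_2$ defined below. The error is $o(\varepsilon^2/\rho_a^2)$, where $\rho_a=\min\{1,\ \mathrm{dist}(a_k,a_l):k\ne l\}$. The configuration may depend on $\varepsilon$, provided that $\varepsilon/\rho_a\to0$. In particular, the limiting vortices may have any integer indices.

## 2. Main results

### 2.1. Centered vector fields

Moving a vortex by $\varepsilon$ changes $W$ at order $\varepsilon$, so its position needs a precise definition. We use the barycenter of the vorticity.

Fix $n$ and a bound $M$ for $|\Phi|$, and let $\lambda=\lambda(S,n,M)>0$ be small. Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\eta_r(x)=\eta(|x|/r)$. For $0<\ell\le\lambda\rho_a$, define
$$\boldsymbol\zeta_k=\eta\big(\mathrm{dist}(\cdot,a_k)/\ell\big)\exp_{a_k}^{-1},\qquad \beta_k(u)=\frac1{2\pi d_k}\int_S\boldsymbol\zeta_k\,\omega(u)\in T_{a_k}S .$$

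Consider a sequence $\varepsilon\to0$, with $\mathbf c$ and $\ell$ depending on $\varepsilon$, such that
$$|\Phi|\le M,\qquad \ell\le\lambda\rho_a,\qquad \varepsilon/\ell\to0.\tag{2.1}$$
We call a sequence $u_\varepsilon$ *centered at $\mathbf c$* if
$$|u_\varepsilon|\le1,\qquad\|\omega(u_\varepsilon)-\omega^*\|_{W^{-1,1}}=o(\ell),\qquad\Phi(u_\varepsilon)-\Phi\to0,\tag{2.2}$$
and $\beta_k(u_\varepsilon)=0$ for all $k$. The condition $|u|\le1$ is a normalization. Replacing $u$ by $u/\max(1,|u|)$ does not increase the energy, and changes $j(u)$ by $O(\varepsilon E_\varepsilon(u))$ in $L^1$ [IJ, proof of Proposition 8.1].

### 2.2. The corrections to the renormalized energy

**The third term.** Choose conformal coordinates $x$ centered at $a_k$, positively oriented if $d_k=1$ and negatively otherwise. After a holomorphic change of variable,
$$g=e^{2\sigma}|dx|^2,\qquad\sigma=-\tfrac14\kappa(a_k)|x|^2+O(|x|^3).$$
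Let $B_r=\{|x|<r\}$, and let $S_r$ be the complement in $S$ of the $n$ discs $B_r$. Write $\theta$ for the polar angle, $q=|x|^{-2}$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Near $a_k$,
$$j^*=\nabla\theta+h,\qquad h=\nabla^\perp\psi,\qquad\Delta\psi=d_k\kappa e^{2\sigma},\qquad \psi(0)=0,$$
with $\psi$ smooth. Let $h_k=h(0)$, and let $\psi_k$ be the quadratic term in the Taylor expansion of $\psi$. We define
$$W_1=\sum_kc_k,\qquad c_k=\pi\mu\Big[\Big(d_k-\frac14\Big)\kappa(a_k)+|h_k|^2\Big].\tag{2.3}$$

**The core profiles.** Let $\mathcal V$ be the set of $v\in H^1_{\rm loc}(\mathbb R^2;\mathbb C)$ with $|v|\le1$ and $\int_{|x|>1}e_1(ve^{-i\theta})<\infty$. Put
$$R_\varepsilon(v;s)=\int_{B_s}e_\varepsilon(v)-\pi\log\frac s\varepsilon-\iota_F,\qquad\mathcal R_\varepsilon(v)=\lim_{s\to\infty}R_\varepsilon(v;s).$$
We will see that $\min_{\mathcal V}\mathcal R_1=0$. Let $\mathcal U$ be the set of minimizers $U$, translated so that $\int_{|x|>r}|\nabla(Ue^{-i\theta})|^2=O(r^{-3})$.

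With $m^0=\mu\varepsilon^2q\,\mathbf 1_{|x|>\varepsilon}$, define
$$\mathcal P_\varepsilon(v;\Psi,p,f)=\int_{\mathbb R^2}\nabla^\perp\Psi\cdot\big(j(v)-(1-m^0)\nabla\theta\big)+\frac p2(m-m^0)+\frac f{\varepsilon^2}\Big(V(m)-\frac{(m^0)^2}{4\mu}\Big),$$
$$\mathcal G_k(U)=\lim_{T\to\infty}\mathcal P_1\big(U;\ \eta_T\psi_k,\ \eta_T|h_k|^2,\ -\tfrac12\eta_T\kappa(a_k)|x|^2\big).\tag{2.4}$$

For $F(s)=(1-s)^2$, the elements of $\mathcal U$ are locally minimizing entire solutions of degree one. By Mironescu's theorem [Mi], they coincide with the radial vortex up to a constant phase. In that case
$$\mathcal G_k=\tfrac12\big(d_k\kappa(a_k)+|h_k|^2\big)\mathsf m_0-\tfrac18\kappa(a_k)\mathsf m_2,$$
where the universal constants $\mathsf m_0=\int(m-m^0)$ and $\mathsf m_2=\int|x|^2(m^2-(m^0)^2)$ are computed on the radial vortex with $\varepsilon=1$.

**The fourth term.** Let $\xi$ be the co-closed form equal to $\nabla^\perp(\nabla\psi(0)\cdot\boldsymbol\zeta_k)$ near each $a_k$ and to zero elsewhere. Thus $\xi(a_k)=h_k$. Put $Q=|j^*|^2-2(\xi,j^*)$ and
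$$W_2=\lim_{r\to0}\Big[-\frac\mu4\int_{S_r}Q^2+\frac{n\pi\mu}{4r^2}+W_1\log r\Big]+\sum_k\min_{\mathcal U}\mathcal G_k .\tag{2.5}$$
The existence of these limits and minima is proved in Sections 4–6.

### 2.3. Γ-expansion

**Theorem 2.1.** *Assume (F1), (F2) and (2.1).*

*1) (Centering) If $u_\varepsilon$ satisfies (2.2) and $\ell\le\lambda\rho_a/2$, then $u_\varepsilon$ is centered at a configuration obtained by moving the $a_k$ by $o(\ell)$ and $\Phi$ by $o(1)$.*

*2) (Γ-liminf inequality) If $u_\varepsilon$ is centered at $\mathbf c$, then*
$$E_\varepsilon(u_\varepsilon)\ge W_\varepsilon(\mathbf c)-o(\varepsilon^2/\ell^2).$$
*More precisely, for every $r\in(0,1]$,*
$$\liminf\frac{\ell^2}{\varepsilon^2}\big[E_\varepsilon(u_\varepsilon)-W_\varepsilon(\mathbf c)\big]\ge\liminf\frac{\ell^2}{\varepsilon^2}\int_{S_{r\ell}}\frac12|Du_\varepsilon-ij^*u_\varepsilon|^2+\frac{(1-|u_\varepsilon|^2-\mu\varepsilon^2Q)^2}{4\mu\varepsilon^2}.$$

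*3) (Γ-limsup inequality) There is a sequence $u_\varepsilon$ centered at $\mathbf c$ with*
$$E_\varepsilon(u_\varepsilon)=W_\varepsilon(\mathbf c)+o(\varepsilon^2/\ell^2).$$

Take $\ell=\lambda\rho_a/2$. By the scaling in Section 4.1, the remainder in the theorem of Ignat and Jerrard is then
$$\varepsilon^2\log(\rho_a/\varepsilon)\,W_1+O(\varepsilon^2/\rho_a^2).$$
It is therefore $O\big((\varepsilon/\rho_a)^2\log(\rho_a/\varepsilon)\big)$. This order is attained when exactly two vortices collide, since for them $|h_k|\sim1/\rho_a$.

For minimizers, let $\chi(S)\neq0$, $n=|\chi(S)|$ and $d_*=\operatorname{sign}\chi(S)$, and consider configurations with $n$ vortices of index $d_*$. Let $W_*$ be the minimum of $W$, and put
$$\mathcal M=\{W=W_*\},\qquad \mathcal N=\{W\le W_*+1\},\qquad \mathcal K=\pi\mu\Big(d_*-\frac14\Big)\sum_k\kappa(a_k).$$
Both sets are compact by [IJ, Proposition 2.4]. Let $E_\varepsilon^*=n(\pi|\log\varepsilon|+\iota_F)+W_*$.

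**Theorem 2.2.** *Assume (F1) and (F2).*

*1) For every small fixed $\ell$, $\ \min E_\varepsilon=\min_{\mathcal N}W_\varepsilon+o(\varepsilon^2)$. On $\mathcal M$ all the $h_k$ vanish, so there $W_1=\mathcal K$, $Q=|j^*|^2$, and $W_2$ does not depend on $\ell$ or $\eta$.*

*2) With respect to convergence of vorticity and flux, $(E_\varepsilon-E_\varepsilon^*)/(\varepsilon^2|\log\varepsilon|)$ Γ-converges to $\mathcal K$ on $\mathcal M$ and to $+\infty$ elsewhere. Hence limits of minimizers minimize $\sum\kappa(a_k)$ over $\mathcal M$ in genus $0$, and maximize it in genus at least $2$.*

*3) If $\kappa$ is constant, then $\min E_\varepsilon=E_\varepsilon^*+\mathcal K\,\varepsilon^2|\log\varepsilon|+\varepsilon^2\min_{\mathcal M}W_2+o(\varepsilon^2)$.*

For example, on the unit sphere with $F(s)=(1-s)^2$,
$$\min E_\varepsilon=2\pi\log\frac2\varepsilon+2\iota_F-2\pi+\frac{3\pi}2\varepsilon^2\log\frac2\varepsilon+\Big(\mathsf m_0-\frac{\mathsf m_2}4-\pi\Big)\varepsilon^2+o(\varepsilon^2).\tag{2.6}$$

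Hypothesis (F2) cannot simply be omitted. Without it, the remainder need not be $O(\varepsilon^{1+\delta})$ for any $\delta>0$.

**Proposition 2.3.** *If $\chi(S)\ne0$, there is a continuous $F$ satisfying (F1) such that $\min E_\varepsilon\le E_\varepsilon^*-\varepsilon/|\log\varepsilon|^2$ along a sequence $\varepsilon\to0$.*

We do not determine the best rate under (F1) alone, and we do not treat the two extrinsic models of [IJ].

*Outline.* Section 3 discusses earlier work, and Section 4 collects the tools. Section 5 proves a stability estimate for the planar vortex. Section 6 derives an energy identity, which gives both bounds of Theorem 2.1 in Section 7. Theorem 2.2 is proved in Section 8, and Proposition 2.3 in the Appendix.

## 3. Challenges

The planar second order theory is due to Bethuel, Brezis and Hélein [BBH]; see [CJ, AP] for its Γ-convergence form. Jerrard and Spirn [JS1, JS2] made it quantitative for the standard potential. Their error bounds allow many vortices, but do not identify a further term.

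The closest predecessor of (2.5) is the work of Ovchinnikov and Sigal [OS1, OS2] on distant planar vortices with prescribed zeros. They estimated the remainder and, for configurations in equilibrium, gave an upper bound containing a quartic "correlation term". Esposito [Es] studied this term further. The integral in (2.5) is its analogue on a surface. Corrections of order $\varepsilon^2$, up to logarithms, also occur in the Gross–Pitaevskii solutions constructed by del Pino, Juneman and Musso [dPJM]. To our knowledge, the matching lower bound and the curvature term are new.

The main difficulty is that the lower bound concerns arbitrary fields, so no equation is available. For the standard potential, Gravejat, Pacherie and Smets [GPS] proved nonlinear coercivity of the planar vortex, using its uniqueness and nondegeneracy. We assume neither property. Instead we prove stability of the far field only, by harmonic replacement and a Campanato iteration. This suffices because the barycenter condition cancels the first order effect of the surrounding flow. The core then enters only through the moments (2.4).

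The decomposition in Lemma 4.1 is a version of one due to Gérard [Ge], which is used in a similar way in [GPS]. The first step of the lower bound follows the energy splitting of [JS1, IJ].

## 4. Notation and background

### 4.1. Scaling and some useful calculations

Both $E_\varepsilon$ and $W_\varepsilon$ are invariant under $(g,\varepsilon,x,u)\to(g/\ell^2,\varepsilon/\ell,x/\ell,\ell u)$. **In proving parts 2) and 3) of Theorem 2.1 we therefore take $\ell=1$.**

Let $\varrho$ be the distance to the vortices, with $\varrho=\operatorname{diam}S$ if $n=0$. The standard bounds on the Green function give $|j^*|\le C/\varrho$ and $|\nabla j^*|\le C/\varrho^2$. Interior estimates for $\psi$ give $|\nabla^lh|\le C\rho_a^{-1-l}$ before rescaling. So for $\lambda$ small, the following hold uniformly after rescaling:

- The discs $B_4$ are disjoint, and $\sigma,\psi$ are bounded in $C^4(B_4)$.
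- $\boldsymbol\zeta_k$ is bounded in $C^4$, and $\boldsymbol\zeta_k=x+O(|x|^3)$.
- $0\le Q\le C\varrho^{-2}$ and $|\nabla Q|\le C\varrho^{-3}$.
- $\int_{S_r}\varrho^{-l}\le Cr^{2-l}$ for $l\ge3$ and $r\le1$.

Condition (2.2) now gives $\int\zeta\,(\omega(u)-\omega^*)\to0$, uniformly over $1$-Lipschitz functions $\zeta$.

Let $v=w\tau$, where $\tau$ is a unit field or function with current $j_0$, and $|w|\le1$. Then
$$j(v)-j_0=j(w)-mj_0,\tag{4.1}$$
$$e_\varepsilon(v)-\tfrac12|j_0|^2=e_\varepsilon(w)+(j_0,j(w))-\tfrac m2|j_0|^2=e_\varepsilon(w)+(j_0,j(v)-j_0)+\tfrac m2|j_0|^2.\tag{4.2}$$
For a function $P$, define the excess density
$$y_P(w)=\frac12|dw|^2+\frac{(m-\mu\varepsilon^2P)^2}{4\mu\varepsilon^2}.$$
By (F1) and (F2), $y_0(w)$ is comparable to $e_\varepsilon(w)$, and
$$e_\varepsilon(w)-\tfrac12mP=y_P(w)-\tfrac\mu4\varepsilon^2P^2+O(m^3/\varepsilon^2),\qquad y_P\le2y_{P'}+C\varepsilon^2(P-P')^2.\tag{4.3}$$

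### 4.2. Maps of small energy

**Lemma 4.1.** *There is $\delta_1>0$ with the following property. Let $r\ge8\varepsilon$. Let $\Omega$ be either $\{r<|x|<r'\}\subset\mathbb R^2$ with $2r\le r'\le\infty$, or $S_r$ with $r\le1$, and let $\Omega'$ be its $\varepsilon$-neighborhood. Suppose $|w|\le1$ and $X:=\int_{\Omega'}e_\varepsilon(w)\le\delta_1$. Then in $\Omega$ we have $w=e^{i\phi}(1+z)$, with $\phi$ real, $z=z_1+iz_2$, and*
$$\|d\phi\|_2+\|dz\|_2\le C\|dw\|_{L^2(\Omega')},\qquad\varepsilon\|d\phi\|_\infty\le C\sqrt X,\qquad\|z\|_l^l\le C\varepsilon^2X^{l/2}\quad(l=2,3,4).\tag{4.4}$$
*With $\varphi=\phi+z_2$,*
$$\|j(w)-d\varphi\|_1\le C\varepsilon X,\qquad\|e^{-i\phi}dw-dz_1-i\,d\varphi\|_2+\varepsilon^{-1}\|m+2z_1\|_2\le CX.\tag{4.5}$$

*Proof.* Let $\hat w$ be the average of $w$ against a smooth kernel of radius $\varepsilon/4$. Let $B$ be a ball of that radius centered in $\Omega$, and let $X_B$ be the energy of $w$ in $2B$. The Poincaré–Sobolev inequality gives, on $B$,
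$$\varepsilon|d\hat w|\le C\|dw\|_{L^2(2B)},\qquad\int_B|w-\hat w|^l\le C\varepsilon^2X_B^{l/2}.$$
Since $1-|w|\le m$, it follows that $1-|\hat w|\le C\sqrt{X_B}$ on $B$. Put $\tau=\hat w/|\hat w|$ and $z=w\bar\tau-1$. Summing over a cover of bounded overlap gives (4.4), with $d\tau$ in place of $d\phi$.

Because $\|d\tau\|_2$ is small, $\tau$ has degree zero on each annulus $\{r<|x|<2r\}$. In the planar case this gives $\tau=e^{i\phi}$. If $\Omega=S_r$, extend the phase from these annuli into the discs, with Dirichlet energy at most $CX$. Then $j(\tau)$ is a closed form on $S$ with periods in $2\pi\mathbb Z$. Its periods on a fixed homology basis are at most $C\|j(\tau)\|_2$, where $C$ depends only on the conformal class. Hence they vanish, and again $\tau=e^{i\phi}$.

Finally, (4.5) follows from (4.4) and the identities
$$e^{-i\phi}dw=dz+i(1+z)d\phi,\qquad j(w)=|1+z|^2d\phi+dz_2+j(z),\qquad m=-2z_1-|z|^2.\qquad\square$$

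Note that $m\le2|z|$, so $\varepsilon^{-2}\int_\Omega m^3\le CX^{3/2}$. Suppose that $v=e^{i\theta}w$ and that the lemma applies on $\{|x|>r\}$. The function $\nabla\theta\cdot\nabla\varphi$ has zero mean on circles. Hence (4.2), (4.3) and (4.5) give
$$\begin{aligned}\int_{|x|>r}\Big(e_\varepsilon(v)-\frac q2\Big)&=\int_{|x|>r}e_\varepsilon(w)+O\Big(\frac\varepsilon r\sqrt X\Big)\\&=\int_{|x|>r}y_q(w)-\frac{\pi\mu\varepsilon^2}{4r^2}+O\Big(\frac\varepsilon rX+X^{3/2}\Big),\end{aligned}\tag{4.6}$$
where the left side exists as a limit over large discs.

**Lemma 4.2.** *Let $A_t=\{t/2<|x|<4t\}$ with $\varepsilon/t$ small. Suppose $|w|\le1$ and $\int_{A_t}e_\varepsilon(w)\le\delta_1$. Let $P\in\{0,q\}$ in the plane, or $P=Q$ on $S$ with $t\le1$. There is $\tilde w$ with $|\tilde w|\le1$, equal to $w$ for $|x|\le t$ and to $e^{i\bar\phi}(1-\frac12\mu\varepsilon^2P)$ for $|x|\ge2t$, with $\bar\phi$ constant, such that*
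$$\int_{t<|x|<2t}y_P(\tilde w)\le C\int_{A_t}y_P(w)+C(\varepsilon/t)^4 .$$
*The region $\{|x|>2t\}$, respectively $S_{2t}$, contributes at most $C(\varepsilon/t)^4$ to $\int y_P(\tilde w)$. The map $\tilde w$ depends continuously on $w\in H^1(A_t)$.*

*Proof.* Apply Lemma 4.1 on $\{t<|x|<2t\}$, let $\bar\phi$ be the mean of $\phi$, and set
$$\tilde w=e^{i\bar\phi+i\eta_t(\phi-\bar\phi)}\big(1+\eta_tz-\tfrac12(1-\eta_t)\mu\varepsilon^2P\big).$$
By convexity $|\tilde w|\le1$. Moreover
$$1-|\tilde w|^2-\mu\varepsilon^2P=\eta_t(m-\mu\varepsilon^2P)+O(|z|^2+\varepsilon^4P^2).$$
Poincaré's inequality and (4.4) bound the integral by $C\int_{A_t}y_P(w)+C(X+\varepsilon^2/t^2)^2$. Now use $X\le C\int_{A_t}y_P(w)+C\varepsilon^2/t^2\le C$. In the outer region, $y_P(\tilde w)\le C(\varepsilon^4|\nabla P|^2+\varepsilon^6P^4)$. $\square$

### 4.3. The planar renormalized energy

By (4.6), $\mathcal R_\varepsilon$ is well defined on $\mathcal V$. It is translation invariant, by comparison of nested discs. Lemma 4.2 with $P=0$ and $t\to\infty$ approximates $\mathcal R_\varepsilon(v)$ by its values on maps equal to $e^{i(\theta+\bar\phi)}$ near infinity. The definition of $\iota_F$ therefore gives
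$$\inf_{\mathcal V}\mathcal R_\varepsilon=0.\tag{4.7}$$

We use two classical facts [CJ, JSo, AP]. They transfer from the standard potential because $|v_\varepsilon|\le 1$ and $V(m)\ge cm^2$. Flat convergence means convergence in the dual of the Lipschitz functions that vanish on the boundary.

**(a)** If $\int_{B_R}e_\varepsilon(v_\varepsilon)\le\pi|\log\varepsilon|+C$, then a subsequence of $\operatorname{curl}j(v_\varepsilon)$ converges flat in $B_R$ to $0$ or to some $\pm2\pi\delta_b$.

**(b)** If $\operatorname{curl}j(v_\varepsilon)\to2\pi\delta_0$ flat in $B_s$, then $\liminf R_\varepsilon(v_\varepsilon;s)\ge-C$, with $C$ independent of $s$.

The constant in (b) can be taken to be zero. This is also known, and we include a proof for our class of potentials.

**Lemma 4.3.** *In the situation of (b), $\liminf R_\varepsilon(v_\varepsilon;s)\ge0$.*

*Proof.* We may assume $R_\varepsilon(v_\varepsilon;s)\le0$. Let $w=v_\varepsilon e^{-i\theta}$ and $t<s$. On $B_s$ we have $\mathbf 1_{|x|>t}\nabla\theta=\nabla^\perp\log(s/\max(|x|,t))$. So the last form of (4.2) gives
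$$R_\varepsilon(v_\varepsilon;s)-R_\varepsilon(v_\varepsilon;t)\ge\int_{B_s\setminus B_t}e_\varepsilon(w)-o(1).\tag{4.8}$$
By (b), the upper limit of this integral is bounded independently of $t$. Given a small $\delta>0$, along a subsequence some fixed annulus $A_t\subset B_s$ therefore carries energy at most $\delta$. Lemma 4.2 with $P=0$, together with (4.6) and (4.7), gives $R_\varepsilon(v_\varepsilon;t)\ge-C\delta-o(1)$. Use (4.8) again and let $\delta\to0$. $\square$

## 5. Stability of the planar vortex

Write $\theta_b=\theta(\cdot-b)$, $q_b=|x-b|^{-2}$, $w_b=ve^{-i\theta_b}$, and
$$X_b(r)=\int_{|x-b|>r}e_\varepsilon(w_b),\qquad Z_b(r)=\int_{|x-b|>r}y_{q_b}(w_b).$$
Changes of center are controlled by
$$\int_{|x|>r}|\nabla\theta_b-\nabla\theta|^2\le C\frac{|b|^2}{r^2},\qquad\int_{|x|>r}(q_b-q)^2\le C\frac{|b|^2}{r^4}\qquad(r\ge2|b|).\tag{5.1}$$

**Proposition 5.1.** *There are $\delta_0,C>0$, depending only on $F$, such that every $v\in\mathcal V$ with $\mathcal R:=\mathcal R_\varepsilon(v)\le\delta_0$ has a point $b$, called a center, for which*
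$$Z_b(r)\le C\big(\mathcal R+(\varepsilon/r)^3\big),\qquad\int_{B_r(b)}e_\varepsilon(v)\le\pi\log\frac r\varepsilon+C\qquad\text{for all }r\ge\varepsilon.\tag{5.2}$$

*Proof.* By scaling take $\varepsilon=1$.

*Step 1. For each small $\delta>0$ there are $L,\delta_0$ such that $\mathcal R\le\delta_0$ implies $X_b(L)\le\delta$ for some $b$.*

Otherwise there are $v_i$ with $\mathcal R_1(v_i)\to0$ and
$$r_i:=\inf\{r: X_b(r)\le\delta\text{ for some }b\}\to\infty .$$
Translate, and dilate by $\varepsilon=1/(2r_i)$. We obtain maps $v$ with $\mathcal R_\varepsilon(v)\to0$, $X_0(1)\le\delta$, and $X_b(1/4)>\delta$ for every $b$.

By (4.6), $\int_{B_R}e_\varepsilon(v)\le\pi\log(R/\varepsilon)+C$ for $R\ge2$. By (4.1) and (4.5), $j(v)=\nabla\theta+\nabla\varphi+o(1)$ in $L^1_{\rm loc}(\{|x|>2\})$. So by (a), a subsequence of $\operatorname{curl}j(v)$ converges locally to $2\pi\delta_b$ for some $|b|\le2$.

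Fix $R$ so large that $X_b(R-1)\le3\delta$. Apply Lemma 4.3 on $B_{1/4}(b)$, (4.8) on $B_R(b)\setminus B_{1/4}(b)$, and (4.6) outside $B_R(b)$. This gives $\mathcal R_\varepsilon(v)\ge X_b(1/4)-o(1)\ge\delta-o(1)$, a contradiction.

*Step 2. Harmonic replacement.* Suppose that $Z=Z_0(r)$ and $N=Z+r^{-2}$ are small. Then $X_0(r)\le CN$. Apply Lemma 4.1 to $w=w_0$ on $\{|x|>2r\}$, and put $\nu=z_1+\mu q/2$. By (4.5),
$$\Big\|y_q(w)-\tfrac12|\nabla\varphi|^2-\tfrac12|\nabla z_1|^2-\nu^2/\mu\Big\|_{L^1(|x|>2r)}\le CN^{3/2}.$$
Choose $s\in(3r,4r)$ such that the layer $A=\{s-1<|x|<s\}$ satisfies
$$\int_A|\nabla\phi|^2+|\nabla z|^2+|z|^2\le CN/r .$$
Let $H$ minimize the Dirichlet integral on $\{|x|>s\}$ among functions with the trace of $\varphi$.

Define $\tilde w=w$ for $|x|<s-1$ and $\tilde w=(1-\mu q/2)e^{iH}$ for $|x|>s$. On $A$, take the convex combination of $w$ and $(1-\mu q/2)e^{i\varphi}$ with weights affine in $|x|$. Both maps are within $C(|z|+q)$ of $e^{i\phi}$, so $\int_Ay_q(\tilde w)\le CN/r\le CN^{3/2}$. For $|x|>s$ we have $y_q(\tilde w)\le\frac12|\nabla H|^2+C|x|^{-6}$.

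Apply (4.6) on $\{|x|>2r\}$ to both $w$ and $\tilde w$, and use $\mathcal R_1(e^{i\theta}\tilde w)\ge0$. We obtain
$$\int_{|x|>s}\tfrac12|\nabla(\varphi-H)|^2+\tfrac12|\nabla z_1|^2+\nu^2/\mu\le\mathcal R+CN^{3/2}.\tag{5.3}$$

*Step 3. Moving the center.* By (4.4), $\|\nabla H\|_2^2\le CZ$. Fourier expansion gives $H=\text{const}-b'\cdot\nabla\theta+H_2$, where
$$|b'|\le Cr\sqrt Z,\qquad\int_{|x|>\Lambda r/2}|\nabla H_2|^2\le C\Lambda^{-4}Z\quad\text{for }\Lambda\ge8.$$
On $\{|x|>s\}$ the function $\gamma=\theta_{b'}-\theta$ is single valued, and $|\nabla(\gamma+b'\cdot\nabla\theta)|\le C|b'|^2|x|^{-3}$. By (4.4), (4.5) and (5.1), up to errors of $L^2$ norm at most $CN$,
$$|\nabla w_{b'}|=|\nabla z_1+i\nabla(\varphi-\gamma)|,\qquad m-\mu q_{b'}=-2\nu .$$
Hence (5.3) gives $Z_{b'}(\Lambda r)\le C_0(\Lambda^{-4}Z+\mathcal R+N^{3/2})$, with $C_0\ge2$ independent of $\Lambda$. Fix $\Lambda=4C_0$. For $Z$ below a fixed threshold we conclude that
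$$Z_{b'}(\Lambda r)\le\tfrac12\Lambda^{-3}Z+2C_0(\mathcal R+r^{-3}).$$

*Step 4. Iteration.* Start from Step 1 with $\delta,\delta_0,1/L$ small, and let $r_i=\Lambda^iL$. The last inequality preserves the threshold. It produces points $b_i$ with
$$Z_{b_i}(r_i)\le C(\mathcal R+r_i^{-3}),\qquad|b_{i+1}-b_i|\le C\big(r_i\sqrt{\mathcal R}+r_i^{-1/2}\big).$$
Let $b=b_I$, where $I$ is the first index with $r_I^{-3}\le\mathcal R$. If $\mathcal R=0$, let $b=\lim b_i$. Summing geometric series gives $|b-b_i|^2\le Cr_i^2(\mathcal R+r_i^{-3})$ for all $i$.

By (5.1), the first bound in (5.2) holds for $r\ge CL$. The second bound follows from (4.6) for large $r$, and hence for all $r\ge1$. It implies the first bound for $1\le r\le CL$. $\square$

**Lemma 5.2.** *Let $v=e^{i\theta}w\in\mathcal V$, and let $N\ge0$ and $\varepsilon/r$ be small. Assume*
$$\int_{|x|>r/2}e_\varepsilon(w)\le C\Big(N+\frac{\varepsilon^2}{r^2}\Big),\qquad\frac1{\varepsilon^2}\int_{|x|>r/2}(m-m^0)^2\le C\Big(N+\frac{\varepsilon^3}{r^3}\Big).\tag{5.4}$$
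*If $\Psi,p,f$ are supported in $\{r\le|x|\le4r\}$, with $|\nabla\Psi|\le r$, $|p|\le1$ and $|f|\le r^2$, then*
$$|\mathcal P_\varepsilon(v;\Psi,p,f)|\le C'\big(r\varepsilon\sqrt N+r^2N+\varepsilon^2\sqrt{\varepsilon/r}\big).$$

*Proof.* We have $j(v)-(1-m^0)\nabla\theta=j(w)-(m-m^0)\nabla\theta$. Since $\int\nabla^\perp\Psi\cdot\nabla\varphi=0$, (4.5) bounds the contribution of $j(w)$ by $Cr\varepsilon(N+\varepsilon^2/r^2)$. The other terms are bounded using (5.4) and
$$\int_{r<|x|<4r}|m-m^0|\le Cr\varepsilon\big(\sqrt N+(\varepsilon/r)^{3/2}\big),$$
$$\Big|V(m)-\frac{(m^0)^2}{4\mu}\Big|\le C\big((m-m^0)^2+m^0|m-m^0|+(m^0)^3\big).\qquad\square$$

**Corollary 5.3.** *If $\mathcal R_1(v_i)\to0$ and $0$ is a center of each $v_i$, then a subsequence converges weakly in $H^1_{\rm loc}$ to an element of $\mathcal U$. The set $\mathcal U$ is nonempty and sequentially compact. The limit (2.4) exists, with error $O(T^{-1/2})$ uniformly on $\mathcal U$, and $\mathcal G_k$ is continuous on $\mathcal U$.*

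*Proof.* By (5.2), a subsequence has a weak limit $U$ with $Z_0(r)\le Cr^{-3}$. For large $r$, (4.6) gives $R_1(v_i;r)\le C(\mathcal R_1(v_i)+r^{-2})$. So $\mathcal R_1(U)=0$, by lower semicontinuity and (4.7).

Next, $0$ is a center of every $U\in\mathcal U$, because a center $b$ satisfies $|b|^2r^{-2}=O(r^{-3})$ as $r\to\infty$. This gives compactness. Lemma 5.2 with $N=0$, summed over dyadic radii, gives the uniform convergence in (2.4). For fixed $T$, the expression in (2.4) is continuous under weak $H^1_{\rm loc}$ convergence of maps bounded by $1$. $\square$

## 6. An energy identity on the surface

Write $u=wu^*$ with $|w|\le1$, and put $Y(r)=\int_{S_r}y_Q(w)$. Near $a_k$ the function $v=e^{i\theta}w$ is in $H^1$, and $|Du|^2\mathrm{vol}=|\nabla v+ihv|^2dx$. With $f=e^{2\sigma}-1$, the definition of $W$ gives, for $s\le1$,
$$E_\varepsilon(u)-W_\varepsilon^0=\int_{S_s}\Big(e_\varepsilon(u)-\frac{|j^*|^2}2\Big)+\sum_k\Big[R_\varepsilon(v;s)+\int_{B_s}h\cdot(j(v)-\nabla\theta)-\frac m2|h|^2+\frac{fV(m)}{\varepsilon^2}\Big].\tag{6.1}$$

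Put $K=h-\xi=\nabla^\perp\Psi$ with $\Psi(0)=0$, and $p=2\xi\cdot h-|h|^2$. Then
$$\nabla\Psi=\nabla\psi_k+O(|x|^2),\qquad p=|h_k|^2+O(|x|),\qquad f=-\tfrac12\kappa(a_k)|x|^2+O(|x|^3).$$
The function $K\cdot\nabla\theta=-2q\psi_k+O(|x|)$ has mean $-\frac12d_k\kappa(a_k)+O(r)$ on $\partial B_r$. Hence
$$\Theta:=\frac p2-K\cdot\nabla\theta+\frac{fq}4\quad\text{has mean}\quad\frac{c_k}{2\pi\mu}+O(r)\quad\text{on }\partial B_r.\tag{6.2}$$
Also $Q=e^{-2\sigma}(q+2K\cdot\nabla\theta-p)$. Therefore
$$|Q-q|\le C,\qquad Q^2\,\mathrm{vol}=\big(q^2-4q\Theta+O(|x|^{-1})\big)dx .$$
It follows that the limit in (2.5) exists, with error $O(r)$.

**Setting.** Fix $s\in(0,1/8]$. We consider a sequence of fields $u$ as above, together with maps $v_k=e^{i\theta}w^k\in\mathcal V$ such that $w^k=w$ in the $k$-th disc $B_s$. Put
$$\mathcal R_k=\mathcal R_\varepsilon(v_k),\qquad Y_k=\int_{|x|>s}y_q(w^k).$$
We assume that there are numbers $N\to0$ with
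$$N\ge\varepsilon^2+Y(s/4)+\sum_k(\mathcal R_k+Y_k).\tag{6.3}$$
Let $b_k$ be a center of $v_k$. Constants $C$ and $O(\cdot)$ are independent of $s$, while $C_s$, $O_s(\cdot)$ and $o(\cdot)$ may depend on it. By (4.3), the energies of $w$ on $S_{s/4}$ and of $w^k$ on $\{|x|>s/4\}$ are at most $C_sN$.

**Lemma 6.1.** *In this setting $b_k\to0$, and*
$$\beta_k(u)=b_k+O(|b_k|^3)+o(\varepsilon)+O_s\big(\varepsilon\sqrt N|\log\varepsilon|\big).$$

*Proof.* Write $v=v_k$ and $b=b_k$. On $\{|x|>1,\ |x-b|>1\}$,
$$\frac{|b|}{|x||x-b|}=|\nabla\theta_b-\nabla\theta|\le|\nabla w^k|+|\nabla w_b|+2m .$$
The right side tends to zero in $L^2$, so $b\to0$.

Let $\zeta$ be a component of $\boldsymbol\zeta_k$, and let $\zeta'=\eta_{s/2}\zeta$. The corresponding component of $2\pi\beta_k$ is $\int\nabla^\perp\zeta\cdot(j(u)-j^*)$. By (4.1) and (4.5), replacing $\zeta$ by $\zeta'$ costs at most $C_s\varepsilon\sqrt N$.

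In $B_s$ we have $j(u)-j^*=j(v)-\nabla\theta-mh$. Summing (5.2) over dyadic annuli and using $N\ge\varepsilon^2$ gives $\int_{B_s}m\le C\varepsilon\sqrt N|\log\varepsilon|$. Up to admissible errors, the component is therefore
$$2\pi\zeta(b)+\int\nabla^\perp\zeta'\cdot J,\qquad J=j(v)-\nabla\theta_b=j(w_b)-m\nabla\theta_b .$$

It remains to bound the integral. Fix a large $T$, and let $r=T\varepsilon$, $\tilde\eta=\eta_r(\cdot-b)$ and $\alpha=\nabla\zeta(b)\cdot(x-b)$. Split
$$\zeta'-\zeta(b)=\tilde\eta\,(\zeta'-\zeta(b)-\alpha)+(1-\tilde\eta)(\zeta'-\zeta(b))+\tilde\eta\alpha .$$
The first piece has gradient $O(r)$, and $\|J\|_{L^1(B_{2r}(b))}\le C_T\varepsilon$. It contributes at most $C_T\varepsilon^2$.

The second piece has bounded gradient. By (4.5) and (5.2), it contributes at most
$$C\varepsilon(N+T^{-2})+C\int_{r<|x-b|<1}\frac m{|x-b|}\le C\varepsilon\big(T^{-1}+\sqrt N|\log\varepsilon|\big).$$

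For the third piece, let $\gamma$ be smooth with compact support. By (4.7), $\mathcal R_\varepsilon(ve^{it\gamma})\ge0$ for all real $t$, whence
$$\Big|\int J\cdot\nabla\gamma\Big|\le\sqrt{2\mathcal R_k}\,\|\nabla\gamma\|_2 .$$
Take $\gamma=\tilde\eta\,\nabla^\perp\alpha\cdot(x-b)$. Then $\nabla^\perp(\tilde\eta\alpha)-\nabla\gamma$ is bounded and supported in $\{r\le|x-b|\le2r\}$. On that annulus $\|J\|_2\le C(\sqrt N+T^{-3/2})$ by (5.2). So the third piece contributes at most $C\varepsilon(T\sqrt N+T^{-1/2})$.

Let $\varepsilon\to0$ and then $T\to\infty$. $\square$

**Proposition 6.2.** *Assume in addition that $\beta_k(u)=0$ for all $k$. Then $|b_k|^2=o(N)$. Along any subsequence on which $v_k(b_k+\varepsilon\,\cdot)\rightharpoonup U_k\in\mathcal U$ for all $k$,*
$$E_\varepsilon(u)-W_\varepsilon=Y(s)+\sum_k(\mathcal R_k-Y_k)+\varepsilon^2\sum_k\big(\mathcal G_k(U_k)-\min_{\mathcal U}\mathcal G_k\big)+O(sN)+o(N).$$

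*Proof.* Lemma 6.1 gives
$$|b_k|\le o(\varepsilon)+C_s\varepsilon\sqrt N|\log\varepsilon|,\tag{6.4}$$
so $|b_k|^2=o(N)$.

*Step 1. Using the barycenter condition.* The condition implies $\int_S(\xi,j(u)-j^*)=0$. Subtract this from (6.1), and use (4.1) and (4.2):
$$\begin{aligned}E_\varepsilon(u)-W^0_\varepsilon={}&\int_{S_s}e_\varepsilon(w)-\frac{mQ}2+(j^*-\xi,j(w))\\&+\sum_k\Big[R_\varepsilon(v_k;s)+\int_{B_s}K\cdot(j(v_k)-\nabla\theta)+\frac{pm}2+\frac{fV(m)}{\varepsilon^2}\Big].\end{aligned}$$
Split $K=K'+K''$, where $K'=\nabla^\perp(\eta_{s/2}\Psi)$. Consider the form
$$\Xi=j^*-\xi-\sum_k(\mathbf 1_{B_s}d\theta+K').$$
It equals $j^*-\xi$ on $S_s$ and $K''$ on each $B_s$. It is bounded by $C_s$, weakly co-closed, and zero on each $B_{s/2}$. So (4.5) on $S_{s/2}$ gives $|\int(\Xi,j(w))|\le C_s\varepsilon N=o(N)$.

After this term is removed, the integral over the $k$-th disc is exactly
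$$\Pi_k+\int_{B_s}m^0\Theta,\qquad\Pi_k:=\mathcal P_\varepsilon\big(v_k;\ \eta_{s/2}\Psi,\ (p-2K''\cdot\nabla\theta)\mathbf 1_{B_s},\ f\mathbf 1_{B_s}\big).$$
By (6.2), (4.6) and (4.3) respectively,
$$\int_{B_s}m^0\Theta=\varepsilon^2c_k\log\frac s\varepsilon+O(s\varepsilon^2),\qquad R_\varepsilon(v_k;s)=\mathcal R_k-Y_k+\frac{\pi\mu\varepsilon^2}{4s^2}+o(N),$$
$$\int_{S_s}e_\varepsilon(w)-\frac{mQ}2=Y(s)-\frac{\mu\varepsilon^2}4\int_{S_s}Q^2+o(N).$$
In view of (2.5), it remains to prove that $\Pi_k=\varepsilon^2\mathcal G_k(U_k)+O(sN)+o(N)$.

*Step 2. The core.* Fix a large $T$. We may treat two cases separately.

- If $N\le\sqrt\varepsilon$, then $b_k=o(\varepsilon)$ by (6.4). Put $r_*=T\varepsilon$.
- If $N>\sqrt\varepsilon$, put $r_*=\sqrt\varepsilon$. Then $|b_k|^2/r_*^2=o(N)$ by (6.4).

In both cases (5.1) and (5.2) give (5.4) for all $r\ge r_*$ and small $\varepsilon$, with a constant independent of $s$ and $T$.

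Multiply the three coefficients of $\Pi_k$ by the partition of unity formed by $\eta_{r_*}$ and the functions $\eta_{2r}-\eta_r$, for $r=r_*,2r_*,4r_*,\dots$. By Lemma 5.2, the annular pieces contribute at most
$$C\big(s\varepsilon\sqrt N+s^2N+\varepsilon^2T^{-1/2}\big)\le C(s+T^{-1/2})N .$$

In the first case, $v_k(\varepsilon\,\cdot)\rightharpoonup U_k$. By rescaling and Corollary 5.3, the central piece is $\varepsilon^2(\mathcal G_k(U_k)+O(T^{-1/2})+o(1))$. The data $\psi_k,h_k,\kappa(a_k)$ may depend on $\varepsilon$, but they stay in a bounded finite-dimensional set, on which this convergence is uniform.

In the second case, the energy bound in (5.2) shows that the central piece is $O(r_*^2|\log\varepsilon|)=o(N)$. Also $\varepsilon^2\mathcal G_k(U_k)=o(N)$.

Letting $T\to\infty$ completes the proof. $\square$

## 7. The Γ-expansion. Proof of Theorem 2.1

### 7.1. Centering

Here we use the original metric. For $\mathrm{dist}(a',a_k)\le\ell$, compute $\beta_k(u_\varepsilon)$ with $a'$ in place of $a_k$. This is a continuous vector field in $a'$. By (2.2) it equals $\exp_{a'}^{-1}(a_k)+o(\ell)$, uniformly in $a'$. It therefore points inward on a circle of radius $o(\ell)$ about $a_k$, and has a zero inside.

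Move each $a_k$ to such a zero. The lattice $\mathcal L(a;d)$ is Lipschitz in $a$ for the Hausdorff distance [IJ, Lemma 2.3]. So the new lattice contains a point within $o(1)$ of $\Phi$. $\square$

### 7.2. Upper bound

Fix a small $s>0$, and let $U_k\in\mathcal U$ minimize $\mathcal G_k$. For $|b_k|\le\varepsilon$, put $v_k=U_k((x-b_k)/\varepsilon)$ and $w^k=e^{-i\theta}v_k$. Then $\mathcal R_k=0$, and $b_k$ is a center of $v_k$.

Apply Lemma 4.2 to $w^k$ with $t=s$ and $P=Q$. Multiplying $U_k$ by $e^{-i\bar\phi}$ does not change $\mathcal G_k$, and makes the constant phase zero. The resulting maps join with $1-\frac12\mu\varepsilon^2Q$ on $S_{2s}$ to give a function $w$ on $S$. Let $u=wu^*$. By (5.1), (5.2), Lemma 4.2 and $|Q-q|\le C$,
$$Y(s/4)+\sum_kY_k\le Cs^2\varepsilon^2+C_s\Big(\varepsilon^3+\sum_k|b_k|^2\Big).\tag{7.1}$$

Lemma 6.1 applies with $N=C_s\varepsilon^2$ to every sequence of choices of the $b_k$. Hence $\beta_k(u)=b_k+o(\varepsilon)$, uniformly for $|b_k|\le\varepsilon$. Moreover $\beta_k(u)$ is a continuous function of $b_k$ alone. Brouwer's theorem gives $b_k=o(\varepsilon)$ with $\beta_k(u)=0$.

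For this choice, (6.3) holds with $N=2\varepsilon^2$. Proposition 6.2, (7.1) and Corollary 5.3 yield
$$\limsup\varepsilon^{-2}|E_\varepsilon(u)-W_\varepsilon|\le Cs .$$

Finally, $\|j(u)-j^*\|_{L^1}\to0$. In the discs $B_{2s}$ this follows from (5.2) and (7.1), and on $S_{2s}$ we have $|j(u)-j^*|\le C\varepsilon^2\varrho^{-3}$. In the original metric the $L^1$ norm is $o(\ell)$, which gives (2.2). A diagonal sequence with $s\to0$ proves part 3). $\square$

### 7.3. Lower bound

Pass to a subsequence realizing the lower limit on the left side of part 2), which we may assume is less than $+\infty$. Then $E_\varepsilon(u)\le W^0_\varepsilon+o(1)$. Write $R_k(t)=R_\varepsilon(e^{i\theta}w;t)$ in the $k$-th disc.

*Step 1. For every small $t$, $\int_{S_t}e_\varepsilon(w)\to0$ and $R_k(t)\to0$.*

Let $\Xi_t=j^*-\sum_k\mathbf 1_{B_t}d\theta$. By (6.1) and the last form of (4.2),
$$E_\varepsilon(u)-W_\varepsilon^0=\int_{S_t}\Big(e_\varepsilon(w)+\frac m2|j^*|^2\Big)+\int_S(\Xi_t,j(u)-j^*)+\sum_k\Big[R_k(t)+\int_{B_t}\frac m2|h|^2+\frac{fV(m)}{\varepsilon^2}\Big].$$
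We have $\Xi_t=\star d\zeta+\Phi$ with $\|d\zeta\|_\infty\le C_t$. So the second integral tends to zero by (2.2).

Since $|f|\le Ct^2$, the energy of $e^{i\theta}w$ in $B_t$ is $O(|\log\varepsilon|)$. Thus $m\to0$ in $L^2(B_t)$, and (2.2) gives $\operatorname{curl}j(e^{i\theta}w)\to2\pi\delta_0$ flat in $B_t$. Lemma 4.3, used with the parameters $\varepsilon$ and $2\varepsilon$, gives
$$R_k(t)\ge-o(1),\qquad\frac34\int_{B_t}\frac{V(m)}{\varepsilon^2}\le R_k(t)+\pi\log2+o(1).$$
Therefore
$$\int_{S_t}e_\varepsilon(w)+\frac12\sum_kR_k(t)\le Ct^2+o(1).$$
The integral increases as $t$ decreases, so it tends to zero for every $t$. By (4.2), $R_k(t)-R_k(t')\to0$ for all small fixed $t,t'$. Letting $t'\to0$ gives $R_k(t)\to0$.

*Step 2. Extension to the plane.* Let $\delta\in(0,r)$ be small. Consider the radii $8^{-i}\delta$ for $1\le i\le\lceil1/\delta\rceil$, and let $4t_0$ be the smallest of them. The associated annuli of Lemma 4.2 are disjoint. So along a subsequence one of these radii, $s$, satisfies
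$$\sum_k\int_{A_s}y_Q(w)\le\delta\,Y(t_0).$$
Lemma 4.2 with $t=s$ and $P=q$ extends $w$ from the $k$-th disc $B_s$ to a map $w^k$ on the plane, with
$$Y_k\le C\delta\big(Y(t_0)+\varepsilon^2\big).$$
By Step 1 and (4.6), $\mathcal R_k\to0$. We are thus in the setting of Section 6, with
$$N=\varepsilon^2+Y(t_0)+\sum_k(\mathcal R_k+Y_k),\qquad Y_k\le C\delta N .$$

*Step 3. Absorbing the errors.* By Corollary 5.3 and Proposition 6.2, along a further subsequence,
$$E_\varepsilon(u)-W_\varepsilon\ge Y(s)+\sum_k\mathcal R_k-C\delta N .$$
By (5.1), (5.2) and $|b_k|^2=o(N)$,
$$Y(t_0)-Y(s)\le C\varepsilon^2+C\sum_k\int_{|x|>t_0}y_q(w^k)\le C\varepsilon^2+C\sum_k\mathcal R_k+o(N).$$
Hence $N\le C(\varepsilon^2+Y(s)+\sum\mathcal R_k)$ for small $\varepsilon$, with $C$ independent of $\delta$. Since $s<r$, we obtain
$$E_\varepsilon(u)-W_\varepsilon\ge(1-C\delta)\,Y(r)-C\delta\varepsilon^2 .$$
As $|dw|=|Du-ij^*u|$, letting $\delta\to0$ proves part 2). $\square$

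## 8. Minimizers. Proof of Theorem 2.2

*Step 1. The $h_k$ vanish on $\mathcal M$.* Let $\mathbf c\in\mathcal M$, and fix $k$ and a small $t$. For $|b|\ll t$, the unit field $u'=e^{i\eta_t(\theta_b-\theta)}u^*$ has its $k$-th vortex at $b$.

The function $d^*j(u')$ is smooth, so we can solve $d^*d\gamma=d^*j(u')$ with $\gamma$ smooth. Then $e^{-i\gamma}u'$ is the field $u^*$ of some configuration $\mathbf c'$. The renormalized Dirichlet energy of $u'$ is thus $W(\mathbf c')+\frac12\|d\gamma\|_2^2\ge W(\mathbf c)$.

On the other hand, put $v'=e^{i\theta+i\eta_t(\theta_b-\theta)}=e^{i\theta_b+i\gamma'}$, where $\gamma'=(1-\eta_t)(\theta-\theta_b)$. Expanding $|\nabla v'+ihv'|^2$ shows that the same energy equals
$$W(\mathbf c)+\tfrac12\|\nabla\gamma'\|^2_{L^2(\mathbb R^2)}+\pi\sigma(b)+\int h\cdot(j(v')-\nabla\theta)=W(\mathbf c)+2\pi\psi(b)+O(|b|^2).$$
Here $\pi\sigma(b)$ converts coordinate radii at $b$ into geodesic radii. Hence $\nabla\psi(0)=0$, that is, $h_k=0$.

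*Step 2. Conclusion.* The functions $W,W_1,W_2$ are continuous on $\mathcal N$, since $j^*$ depends continuously on $\mathbf c$ and the limits in (2.4) and (2.5) are uniform.

By [IJ, Theorem 2.5], the vorticity and flux of any sequence with $E_\varepsilon(u_\varepsilon)\le E_\varepsilon^*+o(1)$ converge, along a subsequence, to those of some $\mathbf c\in\mathcal M$. After truncation, parts 1) and 2) of Theorem 2.1 provide $\mathbf c_\varepsilon\to\mathbf c$ with
$$E_\varepsilon(u_\varepsilon)\ge W_\varepsilon(\mathbf c_\varepsilon)-o(\varepsilon^2)\ge E_\varepsilon^*+\varepsilon^2|\log\varepsilon|\,\mathcal K(\mathbf c_\varepsilon)+\varepsilon^2W_2(\mathbf c)-o(\varepsilon^2).$$
This gives the lower bounds in all three assertions. The upper bounds follow from part 3) of Theorem 2.1. For assertion 1) apply it at a minimum point of $W_\varepsilon$ on $\mathcal N$. For assertions 2) and 3) apply it at a fixed point of $\mathcal M$ and use Step 1. $\square$

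*Proof of (2.6).* On the unit sphere, $\mathcal M$ consists of the antipodal pairs [IJ, Section 2.2]. For such a pair $|j^*|=|\cot\vartheta|$, where $\vartheta$ is the colatitude, and $|x|=2\tan(\vartheta/2)$. Integration gives
$$W=2\pi(\log2-1),\qquad\int_{S_r}|j^*|^4=4\pi\Big(1+\frac1{2r^2}-\frac32\log\frac2r\Big)+o(1).$$
Therefore $W_1=3\pi/2$ and $W_2=\frac{3\pi}2\log2-\pi+\mathsf m_0-\frac14\mathsf m_2$. $\square$

## Appendix. Rough potentials. Proof of Proposition 2.3

We insert small barriers that accumulate at the well. A planar vortex must cross all of them, whereas a field on a closed surface need not.

Fix a continuous $\gamma\not\equiv0$ with values in $[0,1]$ and support in $[1,2]$. Put
$$V_0(m)=m^2/4,\qquad V_i(m)=V_{i-1}(m)+2^{-i}\gamma(m/m_i)^2,\qquad V=\lim V_i,$$
where $m_0=1$ and the numbers $m_i<m_{i-1}/2$ are chosen inductively. The limit is continuous and satisfies (F1). Each $V_i$ also satisfies (F2) with $\mu=1$. Let $\iota_i$ be its core constant.

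*Step 1. We have $\iota_i\ge\iota_{i-1}+c_im_i^{2/3}$ for small $m_i$, with $c_i>0$ independent of $m_i$.*

For $v\in\mathcal V$, let $\mathcal R=\mathcal R_1(v)$ be computed with $V_{i-1}$, and let $\mathcal B=2^{-i}\int\gamma(m/m_i)^2$. By (4.7), $\iota_i-\iota_{i-1}=\inf_v(\mathcal R+\mathcal B)$.

Put $r=m_i^{-1/3}$. We may assume $\mathcal R\le cr^{-2}$, where $c$ is a small constant depending on $V_{i-1}$. Proposition 5.1 gives $Z_b(r)\le C(cr^{-2}+r^{-3})$. By Chebyshev's inequality, $m\ge r^{-2}/8\ge2m_i$ on at least half of the annulus $\{r<|x-b|<2r\}$.

On almost every ray from $b$, the function $m$ has lower limit $0$ at infinity. So on a set of rays of angular measure at least $\pi$, it crosses $[m_i,2m_i]$ outside $B_r(b)$. Since $|\nabla m|\le2|\nabla w_b|$,
$$c'rm_i\le\int_{|x-b|>r}\gamma(m/m_i)|\nabla m|\le C\big(2^i\mathcal B\,Z_b(r)\big)^{1/2}.$$
Thus $\mathcal B\ge c_ir^4m_i^2=c_im_i^{2/3}$.

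*Step 2. Avoiding the barrier on $S$.* Take a minimizer for the potential $V_{i-1}$ and truncate its length at $\sqrt{1-2m_i}$. This does not increase the Dirichlet energy. Moreover $V=V_{i-1}$ on $[2m_i,1]$, and $V_{i-1}(2m_i)=m_i^2$. Apply Theorem 2.2 to $V_{i-1}$, and use Step 1 and $\iota_F\ge\iota_i$. For the potential $V$ we obtain
$$\min E_\varepsilon\le E_\varepsilon^*-c_im_i^{2/3}+C_i\varepsilon^2|\log\varepsilon|+Cm_i^2/\varepsilon^2,$$
where $C_i$ depends only on $S$ and $V_{i-1}$.

Set $m_i^{2/3}=\varepsilon_i/|\log\varepsilon_i|$. At $\varepsilon=\varepsilon_i$ the last term is $C\varepsilon_i/|\log\varepsilon_i|^3$. If $\varepsilon_i$ is chosen small enough, the last three terms sum to at most $-\varepsilon_i/|\log\varepsilon_i|^2$. $\square$
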